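# A Short Proof of Craig Interpolation for Delayed Theory Combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** An SMT solver that combines theories may introduce equalities between variables from different parts of its input, and these obstruct interpolation. Cimatti, Griggio and Sebastiani showed how to remove them from suitably shaped refutations, for convex equality-interpolating theories. We prove their theorem by one short induction. The induction applies to refutations of any shape, keeps the linear bound on the shape they consider, and produces a single proof that serves all the cuts of an interpolant sequence. We also recover their arithmetic procedures, replacing the four cases for integer UTVPI by one branch.

## 1. Introduction

Model checkers use Craig interpolants to turn the refutation of a spurious error trace into candidate invariants [Henzinger et al. 2004; Rümmer 2026]. Such traces usually involve several theories. Under Delayed Theory Combination (DTC), the theory solvers communicate through equalities between variables, and these appear in the refutation. An equality that relates a variable private to $A$ with one private to $B$ belongs to neither side, so the standard interpolation algorithm cannot process it.

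Cimatti, Griggio and Sebastiani [2009], hereafter CGS, proved that these *mixed* equalities can be removed with linear overhead from a class of refutations called *ie-local*. They obtained interpolants and interpolant sequences as a consequence. Their argument verifies an eight-step rewriting algorithm and then compares the different proofs that it produces for different cuts. Later approaches use other proof transformations, or extend the interpolation calculus with auxiliary symbols (§4.4).

We give a shorter route, based on reading a mixed equality as the assertion that some path of shared terms joins its two sides. The paper contains:

1. a proof of the combination theorem of CGS, for arbitrary DTC refutations and any number of parts, with the linear bound for ie-local refutations (Theorem 4.3 and Corollary 4.5);
2. a uniform account of their procedures for linear rational arithmetic, difference logic and UTVPI, in which the integer UTVPI case reduces to two rational conflicts (Theorem 3.2).

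**Content.** §2 recalls, with proofs, interpolation in the absence of mixed atoms. §3 treats arithmetic. §4 proves the main theorem and does not depend on §3. Related work is discussed alongside the results, and §5 concludes.

## 2. Background and state-of-the-art

### 2.1 Local proofs

Fix quantifier-free CNF formulas $\phi_1,\dots,\phi_n$, $n\ge2$, whose conjunction is unsatisfiable in the background theory. For $n=2$ we call them $A$ and $B$. Entailment is modulo the theory. Clauses are sets of literals, and if $\eta$ is a conjunction of literals, $\neg\eta$ is the corresponding clause. A *proof* is a resolution DAG whose leaves are input clauses or *lemmas*, that is, theory-valid clauses. A *refutation* is a proof of $\bot$.

By a *symbol* we mean a variable or an uninterpreted function or predicate symbol. Its *span* is the interval from the first to the last $i$ such that it occurs in $\phi_i$. An expression is

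- *$i$-local* if the span of each of its symbols contains $i$;
- *$i$-shared* if it is both $i$-local and $(i+1)$-local.

Thus $i$-shared expressions use only symbols common to $\phi_1\wedge\dots\wedge\phi_i$ and $\phi_{i+1}\wedge\dots\wedge\phi_n$.

An atom is *local* if it is $i$-local for some $i$. A clause or proof is *local* if each of its atoms is, possibly for different $i$. The *position* of a local atom is the last $i$ such that it occurs in $\phi_i$; for an atom outside the input, it is the last $i$ such that the atom is $i$-local. We write $C|_i$ for the part of $C$ at position $i$. Since spans are intervals:

$$\text{a symbol occurring at a position}\le i\text{ and at a position}>i\text{ is }i\text{-shared.}\tag{1}$$

### 2.2 Interpolation from local proofs

A *chain* for formulas $\psi_1,\dots,\psi_n$ is a sequence of quantifier-free formulas $I_0=\top,I_1,\dots,I_n=\bot$ such that $I_i$ is $i$-shared for $0<i<n$ and

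$$I_{i-1}\wedge\psi_i\models I_i\qquad(1\le i\le n).$$

A chain for the input is an interpolant sequence. For $n=2$ it is a Craig interpolant for $(A,B)$.

A chain *for a lemma* $\neg\eta$, or for its *conflict* $\eta$, means a chain for $\eta|_1,\dots,\eta|_n$. Any interpolation procedure for conjunctions of literals supplies one: let $I_i$ interpolate between $I_{i-1}\wedge\eta|_i$ and $\eta|_{i+1}\wedge\dots\wedge\eta|_n$. To do this, put the first formula in DNF and take the disjunction of the interpolants of its disjuncts. By (1), $I_i$ is $i$-shared. For $n=2$ this takes a single call.

The next two statements are the algorithm of McMillan [2005], which builds on Pudlák [1997], written for $n$ parts.

**Lemma 2.1.** *Let $I'$ and $I''$ be chains for the sequences obtained from $\psi_1,\dots,\psi_n$ by conjoining $h$, respectively $\neg h$, to $\psi_k$. Then $I_i=I_i'\wedge I_i''$ for $i<k$ and $I_i=I_i'\vee I_i''$ for $i\ge k$ define a chain for $\psi_1,\dots,\psi_n$.*

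*Proof.* For $i\ne k$, combine the two given implications. For $i=k$, both $I'_{k-1}$ and $I''_{k-1}$ are assumed, and one of $h,\neg h$ holds, so $I'_k\vee I''_k$ follows. ∎

**Proposition 2.2.** *A local refutation, with a chain for each of its lemmas, yields a chain for the input. Each resolution step adds one connective per cut.*

*Proof.* We give each clause $C$ a chain for $(\phi_i\wedge\neg(C|_i))_i$, using that a chain remains one when the formulas are strengthened. Lemmas have their given chains.

If $C$ is a clause of $\phi_j$, its literals have positions $\ge j$. Put $I_i=\top$ for $i<j$. For $i\ge j$, let $I_i$ be the disjunction of the literals of $C$ at positions $>i$; these are $j$-local, hence $i$-shared. The required implications hold because $C=C|_j\vee I_j$, and $I_{i-1}=C|_i\vee I_i$ for $i>j$.

At a resolution step, apply Lemma 2.1 to the pivot at its position. The chain of the root is the result. ∎

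## 3. From arithmetic solving to arithmetic interpolation

### 3.1 Linear arithmetic over the rationals

Write literals as inequalities $0\le s$ or $0<s$, an equality counting as two. By convexity a rational conflict needs at most one disequality $0\neq s$, which Lemma 2.1 removes with $h=(0<s)$. Over the integers, disequalities are expanded in the input and strict inequalities are made weak.

A *certificate* for a conflict is a list of positive multiples of its inequalities whose sum is false and has no variables. A sum is strict when one of its summands is.

The simplex algorithm of Dutertre and de Moura [2006] provides certificates. Following CGS, name every linear form by a slack variable, so that only slack variables carry bounds. The algorithm reports either two clashing bounds, which already form a certificate, or a row $s=\sum a_ks_k$ with a bound on $s$ and on each $s_k$ that together contradict the row. The row is an identity between the named forms. Hence these bounds, multiplied by $1$ and $|a_k|$, form a certificate.

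**Lemma 3.1.** *For each $0<i<n$, partition the summands of a certificate at positions $\le i$ into blocks with $i$-shared sums. Suppose that blocks only merge or grow as $i$ increases. Then the conjunctions $I_i$ of the block sums form a chain for the conflict.*

*Proof.* For $i=n$ use a single block, whose sum is false. Each block for $i$ is a disjoint union of blocks for $i-1$ and summands at position $i$. Its sum therefore follows from $I_{i-1}\wedge\eta|_i$. ∎

One block per cut is always allowed, since a variable that survives in a partial sum must be cancelled at a later position. This gives the usual Farkas interpolants [McMillan 2005], including those for strict inequalities.

Finer blocks give interpolants at least as strong. For example, one may take the connected components obtained by joining summands that have a common variable that is not $i$-shared. For $n=2$, any blocks that cancel the variables private to $A$ will do, which covers the strengthening in CGS.

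### 3.2 Difference logic and UTVPI

Represent $0\le v-u+c$ by an edge $u\to v$ of weight $c$. For difference logic the vertices are variables. For UTVPI (unit two variables per inequality) they are signed variables $\pm x$, each constraint also gives the edge $-v\to-u$, and a bound $0\le v+c$ is doubled to an edge $-v\to v$ of weight $2c$ [Miné 2001].

A rational conflict, or an integer conflict of difference logic, is witnessed by a cycle whose weight is negative, or is zero with a strict edge. Such a cycle is a certificate. As in CGS, take as blocks the maximal runs of edges at positions $\le i$. A run that is not the whole cycle sums to an inequality between its endpoints, which are $i$-shared by (1).

Lemma 3.1 thus gives conjunctions of constraints in the same fragment. A sum $0\le2v+c$ is rewritten as $0\le v+c/2$, or over the integers as $0\le v+\lfloor c/2\rfloor$.

Integer UTVPI has one further kind of conflict. If the constraints are satisfiable over $\mathbb Q$ but not over $\mathbb Z$, the decision procedure of Lahiri and Musuvathi [2005] finds a variable $x$, an integer $r$, and paths

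$$P_1:\ -x\leadsto x\ \text{ of weight }2r+1,\qquad P_2:\ x\leadsto-x\ \text{ of weight }-2r-1.$$

**Theorem 3.2.** *Such a conflict has a chain whose members are of size linear in the paths, each a conjunction of UTVPI constraints or a disjunction of two such conjunctions. For $n=2$ the interpolant is a conjunction if $x$ occurs in $B$ or if one path lies entirely at position 1.*

*Proof.* Let $h=(0\le x+r)$, placed at the last position in the span of $x$. It is an edge $-x\to x$ of weight $2r$, and it closes $P_2$ to a cycle of weight $-1$. Over the integers, $\neg h$ is $0\le-x-r-1$. This is an edge $x\to-x$ of weight $-2r-2$, and it closes $P_1$ to a cycle of weight $-1$. Combine the chains of the two cycles by Lemma 2.1.

Let $n=2$. If $x$ occurs in $B$, the combination is a conjunction. Otherwise $h$ has position 1, so a path lying entirely at position 1 contributes the disjunct $\bot$. ∎

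CGS distinguish four cases here, and introduce tightened and conditional path summaries. Branching is a known device in integer interpolation [Griggio et al. 2010]; the point is that one branch suffices.

## 4. Computing interpolants for combined theories via DTC

### 4.1 Background

Let $\mathcal T_1,\mathcal T_2$ be stably infinite theories with disjoint signatures. Each has a decision procedure and a quantifier-free interpolation procedure for conjunctions of literals. As in CGS, each is also assumed to be:

- *Convex.* If a conjunction of literals entails a disjunction of equalities between variables, it entails one of them.
- *Equality-interpolating* [Yorsh and Musuvathi 2005]. Suppose that a consistent conjunction of literals $\eta'\wedge\eta''$ entails $a=b$, where the variable $a$ is absent from $\eta''$ and the variable $b$ is absent from $\eta'$. Then one can compute a term $t$, whose symbols occur in both $\eta'$ and $\eta''$, with $\eta'\wedge\eta''\models a=t\wedge t=b$.

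The input is purified, with separate auxiliary variables for each part. DTC [Bozzano et al. 2006] produces a refutation whose leaves are input clauses, $\mathcal T_1$-lemmas and $\mathcal T_2$-lemmas. Its atoms are input atoms and *interface equalities* between input variables.

As usual, validity in $\mathcal T_j$ and the procedures of $\mathcal T_j$ treat maximal subterms of the other theory as variables. Fact (1) applies to such a subterm because it applies to each of its symbols.

An *ie-subproof* starts from a lemma $D_0$ and forms $D_1,\dots,D_m$. Here $D_k$ resolves $D_{k-1}$ with a lemma $L_k$, and the pivot is the only positive interface equality of $L_k$. The root $D_m$ contains no interface equality. A refutation is *ie-local* if interface equalities occur only in such subproofs, whose steps we count separately. CGS describe a search strategy that produces these refutations. We use the notion only for the size bound.

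### 4.2 From DTC proofs to local proofs

An interface equality that is not local is called *mixed*. It has the form $a=b$, where the span of $a$ ends at some $p$ and the span of $b$ begins at some $q>p$.

**Definition 4.1.** A *bridge* for this equality is a conjunction of *links*

$$\beta:\qquad (a=t_p)\wedge(t_p=t_{p+1})\wedge\dots\wedge(t_{q-1}=b),$$

where each term $t_i$ is $i$-shared.

A bridge has at most $n$ links, each link is local, and the bridge entails $a=b$. For $n=2$ it is just $a=t\wedge t=b$ with $t$ shared.

**Lemma 4.2.** *Let $\neg\eta\vee E$ be a $\mathcal T_j$-lemma, where $\eta$ is local and $E$ is a possibly empty disjunction of mixed equalities. Then either $\neg\eta$ is a $\mathcal T_j$-lemma, or one can compute a bridge for some member of $E$ such that $\neg\eta\vee\ell$ is a $\mathcal T_j$-lemma for every link $\ell$.*

*Proof.* Suppose that $\eta$ is $\mathcal T_j$-consistent. By convexity it entails some $a=b$ in $E$. For each $p\le i<q$, divide $\eta$ into its literals at positions $\le i$, which omit $b$, and those at positions $>i$, which omit $a$. Equality interpolation gives a term $t_i$ with $\eta\models a=t_i\wedge t_i=b$, and $t_i$ is $i$-shared by (1). So $\eta$ entails that $a,t_p,\dots,t_{q-1},b$ are all equal. ∎

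**Theorem 4.3.** *Let $\Pi$ be a proof of a local clause $C_0$ from input clauses and $\mathcal T_j$-lemmas, in which every atom is local or a mixed equality.*

*(a) From $\Pi$ one can compute a local proof of a subclause of $C_0$, again from input clauses and $\mathcal T_j$-lemmas.*

*(b) If $\Pi$ is an ie-subproof with $m$ steps, the computation visits each node at most once. The result has at most $nm$ steps, and all its leaves are lemmas.*

*Proof.* (a) Call a local clause *derivable* if some subclause of it has a local proof. Derivability is preserved by adding local literals. If $R\vee h$ and $R\vee\neg h$ are derivable, then so is $R$, with at most one more step.

Let $R$ be a local clause and let $e$ range over mixed equalities. Say that $R$ *covers*

- a local literal, if $R$ contains it;
- the literal $\neg e$, if $R$ contains $\neg\beta$ for **some** bridge $\beta$ of $e$;
- the literal $e$, if $R\vee\neg\beta$ is derivable for **every** bridge $\beta$ of $e$.

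It covers a clause if it covers all its literals. Covering is preserved by adding local literals to $R$. Since $C_0$ covers itself, it suffices to prove the following by induction on the nodes of $\Pi$.

> *Every local clause $R$ that covers a clause $C$ of $\Pi$ is derivable.*

*Input clause.* Here $C$ is local, so $C\subseteq R$.

*Lemma.* Replace each negated mixed equality of $C$ by the negated bridge that covers it. By transitivity the result is still a lemma, and it has the form $\neg\eta\vee E$ with $\neg\eta\subseteq R$. Apply Lemma 4.2. If $\neg\eta$ is a lemma, we are done. Otherwise we get a bridge $\beta$ for some $e$ in $E$, with $R\vee\ell$ derivable for every link $\ell$. Since $R$ covers $e$, the clause $R\vee\neg\beta$ is derivable. Resolve away the links.

*Local pivot $h$.* The clauses $R\vee h$ and $R\vee\neg h$ cover the two premises. Both are derivable by induction, hence so is $R$.

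*Mixed pivot $e$.* For every bridge $\beta$ of $e$, the clause $R\vee\neg\beta$ covers the premise containing $\neg e$, and so is derivable by induction. This says that $R$ covers $e$. Hence $R$ covers the premise containing $e$, and is derivable by induction.

The induction is a recursive algorithm. The fact that $R$ covers $e$ is passed as a procedure that takes $\beta$ and returns a proof, and it is called only when a lemma produces a bridge for $e$.

(b) Consider a visit to $D_k$, $k\ge1$. If the pivot is local, we visit $D_{k-1}$ and $L_k$ once each and add at most one step. The lemma $L_k$ has no positive mixed equality, so it adds none.

If the pivot is mixed, we visit $L_k$, which produces at most one bridge. This causes at most one visit to $D_{k-1}$ and adds at most $n$ steps.

Finally, $D_0$ adds no step, since a positive mixed equality in it would survive to the root. No input clause is introduced. ∎

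**Example 4.4.** Let $P$ be an uninterpreted predicate and $g$ a Boolean variable, and take

$$\begin{aligned}A&=(\neg g\vee a-y=1)\wedge(g\vee a-2y=0)\wedge P(a),\\ B&=(\neg g\vee b-y=1)\wedge(g\vee b-2y=0)\wedge\neg P(b).\end{aligned}$$

One refutation derives $\neg g\vee(a=b)$ and $g\vee(a=b)$ by arithmetic, and resolves them on $g$. It then resolves the result with $\neg(a=b)$, obtained by congruence. This refutation is not ie-local.

The algorithm first visits the premise $a=b$, whose two arithmetic lemmas produce bridges through $y+1$ and through $2y$. For each bridge it visits the proof of $\neg(a=b)$. With the evident lemma interpolants, Proposition 2.2 then gives $(\neg g\vee P(y+1))\wedge(g\vee P(2y))$.

### 4.3 Generating multiple interpolants

**Corollary 4.5.** *Under the assumptions of §4.1, every DTC refutation of $\phi_1\wedge\dots\wedge\phi_n$ yields a quantifier-free interpolant sequence. If the refutation is ie-local and has $s$ steps, the whole sequence is read off one local refutation with at most $ns$ steps.*

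*Proof.* Apply Theorem 4.3(a) with $C_0=\bot$, and then Proposition 2.2. Each leaf lemma belongs to one of the two theories, whose own procedure supplies its chain.

In the ie-local case, apply Theorem 4.3(b) to each ie-subproof instead. The remaining steps are local. Replacing premises by subclauses does not increase their number. ∎

For $n=2$, Theorem 4.3(b) gives the linear elimination of mixed equalities in CGS (their §6.2), and Corollary 4.5 gives their interpolants. For general $n$, the corollary gives the sequences of their §6.4. As in their bound, the work inside the theory procedures is not counted.

It matters that lemmas receive chains, a requirement not stated in the arXiv version of CGS. For the input $(x\ge2),(y\ge0),(x\le0)$, the lemma $\neg(x\ge2)\vee\neg(x\le0)$ admits $x\ge1$ as an interpolant at the first cut and $x\ge2$ at the second. These do not form a sequence. The construction in §2.2 avoids this without any further hypothesis on the theories.

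### 4.4 Discussion

Splitting an equality at a shared term is due to Yorsh and Musuvathi [2005], and doing so after the search is due to CGS. On a two-part ie-subproof, our recursion performs essentially their rewriting. Its correctness, however, uses neither the shape of the subproof nor a global substitution table. Since one local proof serves every cut, there is also no need to compare different rewritten proofs.

The closest later work is that of Christ, Hoenicke and Nutz [2013], which also accepts arbitrary refutations. They read $a=b$ as $\exists x\,(a=x\wedge x=b)$ and, at a mixed pivot, insert instances of one partial interpolant into the other. Our mixed-pivot case is the counterpart of that rule at the level of proofs. Hoenicke and Schindler [2018] note that their scheme extends to equality-interpolating theories.

That scheme needs auxiliary symbols for mixed literals, projections of these literals to the two sides, a syntactic invariant on partial interpolants, and an additional interpolation rule. Sequences and trees need a further development [Christ and Hoenicke 2016]. Covering takes the place of all this. Because the induction ranges over all covering clauses, there are no auxiliary variables to introduce or eliminate, and the argument is the same for every $n$. The style of induction is borrowed from semantic proofs of cut elimination; see Avigad [2001]. Their method is broader in other respects: it leaves the proof unchanged and handles integer cuts.

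Among other approaches, Goel et al. [2009] interpolate from the class of almost-colorable refutations. Rollini et al. [2013] permute mixed pivots towards the leaves, and then need an interpolator for the combined theory. Hofferek et al. [2013] remove mixed literals for uninterpreted functions by replaying resolution steps. Bruttomesso et al. [2012] characterize modular interpolation by strong amalgamation and give a combination algorithm that includes non-convex theories.

## 5. Conclusions and future work

The combination theorem of CGS follows from one induction, once a negated mixed equality is matched with some bridge and a positive one with every bridge. The same induction handles sequences and refutations that are not ie-local.

We claim no polynomial bound for such general refutations, because a subproof may be visited many times. It would be useful to identify wider classes on which the recursion stays small, and to measure its cost in a solver.
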